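\documentclass[10pt]{amsproc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{theoremA}{Theorem}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{notation}[equation]{Notation}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ainf}{A_{\operatorname{inf}}}
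\newcommand{\ov}{\overline}

\title[Depths of torsion crystalline representations]{The ramification depths of torsion crystalline representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K/\Q_p$ be a finite extension with ramification index $e$. Theorems of Fontaine, Abrashkin and others bound the largest ramification break of a torsion crystalline representation of $G_K$. We determine exactly which numbers occur as this break when the Hodge--Tate weights lie in $[0,r]$ and $er<p-1$. The answer is a condition on digits in base $p$, and is a wild counterpart of Serre's conjecture on tame inertia. When $2er<p-1$ these breaks are confined, modulo $e$, to a Cantor set. This applies to finite flat group schemes over $\Z_p$ for every $p\geq5$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K/\Q_p$ be a finite extension with ramification index $e$, and fix an integer $r\geq1$. We call a finite $G_K$-module \emph{torsion crystalline} if it is a quotient $L/L'$ of two stable lattices in a crystalline representation with Hodge--Tate weights in $[0,r]$. For us the cyclotomic character has weight $-1$. When $r=1$ these modules are, up to duality, the generic fibres of finite flat commutative group schemes of $p$-power order over $\mathcal{O}_K$.

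There are two classical constraints on the action of inertia on such a module. The first goes back to a question of Serre \cite{Ser}: when $er<p-1$, the characters of tame inertia which occur are products of fundamental characters with exponents in an interval of length $er$, see \cite{Ray,FL,Car}. The second concerns wild inertia. Let $G_K^v$ be the ramification groups in the usual upper numbering, and define the \emph{depth} of a finite $G_K$-module by
$$
\dep(T)=\inf\{v>0 \mid G_K^v\text{ acts trivially on }T\}.
$$
This is $0$ if $T$ is tame, and is otherwise the largest upper break of the extension cut out by $T$. If $T$ is torsion crystalline and killed by $p^n$, then
$$
\dep(T)\leq ne-1+\frac{er}{p-1}
$$
by Fontaine \cite{Fon85} when $r=1$, and by Abrashkin \cite{Abr90} when $e=1$ and $r<p-1$ (see also \cite{Fon93}). Bounds for semistable representations over ramified fields were given by Hattori \cite{Hat09} and by Caruso and Liu \cite{CL}. The first constraint lists the possibilities, while the second is only an inequality. This suggests the following.

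\begin{question}
Which real numbers are depths of torsion crystalline representations killed by $p^n$?
\end{question}

We know of no earlier answer, even for group schemes over $\Z_p$ killed by $p$. Tame inertia gives some information, because its action on $G_K^v/G_K^{v+}$ is governed by $v$ (compare \cite{Hat08}). However, this action only sees $v$ modulo $\Z[\frac1p]$, so it cannot exclude any interval.

In this paper we answer the question whenever $er<p-1$. Put
$$
h=er,\qquad \eta=\frac{h}{p-1},
$$
and let $\cD$ be the set of rational numbers $v\in[0,e-1+\eta]$ such that
$$
p^jv\in\Z+(-\eta,\eta]\qquad\text{for every }j\geq0 .
$$
Equivalently (Lemma~\ref{digits}), $\cD$ consists of the non-negative rational numbers
$$
a_0+\frac{a_1}{p}+\frac{a_2}{p^2}+\cdots
$$
where the $a_i$ are integers, $0\leq a_0<e$, $|a_i|\leq h$, and $a_i\neq-h$ for infinitely many $i$.

\begin{theoremA}\label{thmA}
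Suppose $er<p-1$ and let $n\geq1$. A real number is the depth of a torsion crystalline representation of $G_K$ with Hodge--Tate weights in $[0,r]$ and killed by $p^n$ if and only if it equals $me+v_0$ for some integer $0\leq m<n$ and some $v_0\in\cD$.
\end{theoremA}

The largest of these numbers is the bound displayed above. If $2er<p-1$ then the closure of $\cD$ is a Cantor set of measure zero, so almost every number below the bound is excluded. The simplest case reads as follows.

\begin{theoremA}\label{thmB}
Suppose $p>2$ and $K/\Q_p$ is unramified. The depths of finite flat commutative group schemes over $\mathcal{O}_K$ killed by $p^n$ are exactly the rational numbers
$$
m+\sum_{i\geq1}a_ip^{-i},\qquad 0\leq m<n,\quad a_i\in\{-1,0,1\},
$$
in which the first non-zero $a_i$, if there is one, is $1$, and $a_i\neq-1$ for infinitely many $i$.
\end{theoremA}

For example, over $\Z_5$ the depths $\frac1{20}$, $\frac16$, $\frac15$ and $\frac14$ all occur, but no finite flat commutative group scheme has depth in $\Z+(\frac1{20},\frac3{20}]$. Our results concern the largest break only. We make no claim about the other breaks of the splitting field, nor about the range $er\geq p-1$.

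Here is the method. We restrict to a Kummer tower and describe $T$ by the period matrix $X$ of a Breuil--Kisin module. Following Deligne \cite{Del} and Abbes--Saito \cite{AS}, we measure ramification by the radius of convergence of the Taylor series of $X$. Modulo $p$ this radius is given by the valuation of $X^{-1}u\frac{d}{du}X$. The idea of reading ramification in characteristic $p$ from the connection on a $\varphi$-module appears in work of Abrashkin \cite{Abr23}. The digit condition arises because the entries of this matrix lie in a Frobenius-stable space whose valuations avoid an interval modulo $\Z$. A separate estimate shows that each further power of $p$ adds $e$ to the depth.

For the converse we write down mod $p$ Breuil--Kisin modules whose periods have prescribed digits. As in \cite{Bar18}, we obtain a crystalline lattice by lifting the Breuil--Kisin module and then proving that the resulting lattice is stable under all of $G_K$. The lift is found by perturbing the leading term of the monodromy condition, a technique of \cite{LLLM}.

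Section~\ref{sec2} relates ramification to Taylor series, and Section~\ref{sec3} collects estimates for Breuil--Kisin modules. In Sections~\ref{sec4} and~\ref{sec5} we compute depths modulo $p$ and modulo $p^n$. Section~\ref{sec6} constructs the examples, and Section~\ref{sec7} deduces the two theorems.

\section{Ramification and Taylor series}\label{sec2}

From now on $h=er<p-1$. Thus $p$ is odd and $\eta<1$. Let $k$ be the residue field of $K$ and $W=W(k)$. As $p\nmid e$, we can choose a uniformiser $\pi$ whose minimal polynomial over $W$ is $E=u^e+pc$ with $c\in W^\times$. The valuation of a matrix always means the least valuation of an entry.

\subsection{The Kummer tower}

Choose compatible $p^m$-th roots $\pi_m$ of $\pi$. Put $K_m=K(\pi_m)$, $K_\infty=\bigcup K_m$ and $G_\infty=G_{K_\infty}$. Let $C^\flat$ be the tilt of a completed algebraic closure of $K$. We write $u$ for the element $(\pi_m)_m\in C^\flat$ and also for its Teichm\"uller lift. Normalise the valuation on $C^\flat$ by $\val(u)=1$. The theory of the field of norms \cite{Win} identifies $G_\infty$ with $G_F$, where $F=k((u))\subset C^\flat$.

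For $g\in G_K$ define $z_g\in C^\flat$ by $g(u)=u(1+z_g)$. If $g$ fixes $\pi_{m-1}$ but not $\pi_m$, then $\val(z_g)=p^me/(p-1)$.

For $m\geq1$ put $v_m=me+e/(p-1)$. The Herbrand function $\psi$ of $K_\infty/K$ is the identity on $[0,v_1]$, and $\psi(v)=p^m(v-me)$ on $[v_m,v_{m+1}]$. We have
\begin{equation}\label{tower}
G_K^v\cap G_\infty=G_F^{\psi(v)},\qquad G_K^{v_m}G_\infty=G_{K_{m-1}} .
\end{equation}
See \cite[\S3.3]{Win} and \cite[\S4]{CL}.

\begin{lemma}\label{move}
Let $F'/F$ be finite Galois with ramification index $e'$ and uniformiser $\varpi$. If $v>0$ and $g\in G_K^v$, then
$$
e'\val(g(\varpi)/\varpi-1)\geq\psi_{F'/F}(\psi(v)).
$$
\end{lemma}

\begin{proof}
For large $j$, the extension of $K_\infty$ corresponding to $F'$ descends to a Galois extension $K'_j/K_j$ with Herbrand function $\psi_{F'/F}$ \cite[\S3.3]{Win}. The element $\varpi$ is a norm compatible system of uniformisers $\varpi_j\in K'_j$. By \cite[\S4.2]{Win}, the valuation of $(\varpi^{1/p^j})^\sharp-\varpi_j$ is at least a positive constant independent of $j$.

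Ramification theory for the possibly non-Galois extension $K'_j/K$ \cite[Appendice]{Del} gives
$$
v_{K'_j}(g(\varpi_j)/\varpi_j-1)\geq\psi_{K'_j/K}(v).
$$
For large $j$ the right side equals $\psi_{F'/F}(\psi(v))$. Since $v_{K'_j}=e'p^jv_K$, the lemma follows on letting $j\to\infty$.
\end{proof}

\subsection{Discs}

By Hensel's lemma, the substitution $u\mapsto u(1+z)$ extends uniquely to a homomorphism
$$
\tau\colon F^{\operatorname{sep}}\rightarrow C^\flat[[z]]
$$
which is the inclusion modulo $z$. The coefficient of $z$ in $\tau(x)$ is $\partial x$, where $\partial=u\frac{d}{du}$.

For rational $w>0$ let $R_w$ be the ring of series $\sum a_jz^j$ with $\val(a_j)+jw\to\infty$. It carries the Gauss valuation $\min_j(\val(a_j)+jw)$. We call an element of $R_w$ \emph{small} if its Gauss valuation is positive.

\begin{lemma}\label{disc}
Let $v>0$ be rational, $w=\psi(v)$ and $x\in F^{\operatorname{sep}}$.
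\begin{enumerate}
\item If $G_F^w$ fixes $x$, then $\tau(x)\in R_w$ and $\val(\partial x)\geq\val(x)-w$.
\item If $g\in G_K^v$, then $\val(z_g)\geq w$. If moreover $\tau(x)\in R_w$, then $g(x)=\tau(x)(z_g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F'=k'((\varpi))$ be the Galois closure of $F(x)$, with inertia group $I$. For $a\in F'$ let $a\{y\}$ be the result of substituting $\varpi(1+y)$ for $\varpi$ in the Laurent expansion of $a$. Put $\Phi(y)=u\{y\}/u-1$. By Weierstrass preparation, $\Phi$ is a unit times $\prod_{\sigma\in I}(y-y_\sigma)$, where $y_\sigma=\sigma(\varpi)/\varpi-1$.

Let $s=\psi_{F'/F}(w)/|I|$. The definition of the Herbrand function gives $\sum_\sigma\min(s,\val(y_\sigma))=w$. Hence $\Phi$ maps the disc $\val(y)\geq s$ onto the disc $\val(z)\geq w$, with degree $|\Gal(F'/F)^w|$. By uniqueness in Hensel's lemma,
$$
x\{y\}=\tau(x)(\Phi(y))
$$
as formal series. The left side converges on the first disc and has constant valuation $\val(x)$ there.

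In case (1), $\Phi$ is an isomorphism of discs, so $\tau(x)$ lies in $R_w$ and has Gauss valuation $\val(x)$. In case (2), Lemma~\ref{move} shows that $y=g(\varpi)/\varpi-1$ lies in the first disc. At this point $\Phi(y)=z_g$ and $x\{y\}=g(x)$.
\end{proof}

\section{Breuil--Kisin modules}\label{sec3}

Let $\fS=W[[u]]\subset\Ainf=W(\mathcal{O}_{C^\flat})$, with Frobenius $\varphi(u)=u^p$. A bar denotes reduction modulo $p$.

\subsection{Valuations}

For $s\geq1$ the formula
$$
\nu_s\Big(\sum p^l[x_l]\Big)=\min_l\,(le+s\val(x_l))
$$
defines a multiplicative valuation on $\Ainf$ \cite[\S1.4]{FF}, and hence on $\Ainf[\frac1E]$. We have $\nu_s\circ\varphi=\nu_{ps}$ and $\nu_s(E)=e$. On $\fS$ this is the Gauss valuation with $\nu_s(p)=e$ and $\nu_s(u)=s$. We use the same notation for functions on the disc $|u|\leq|\pi|^s$ over $W[\frac1p]$.

On $W_n(C^\flat)$ put $\nu(x)=\min_{l<n}(le+\val(x_l))$. Then
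$$
\nu(x+y)\geq\min(\nu(x),\nu(y)),\qquad \nu(xy)\geq\nu(x)+\nu(y).
$$
Since $\nu(1/E)=-e$, we have $\nu\geq\nu_1$ on the image of $\Ainf[\frac1E]$. We call $x\in W_n(C^\flat)$ \emph{small} if $\val(x_l)>0$ for all $l<n$. This holds if $\nu(x)>(n-1)e$. Note that $x$ is small if and only if $\varphi(x)$ is, and that the only small element of $\Z/p^n$ is $0$.

\subsection{Period matrices}

\begin{definition}
A Breuil--Kisin module of height $\leq r$ is a finite free $\fS$-module $M$ with a semilinear endomorphism $\varphi$, given on a basis $\mathbf{e}$ by $\varphi(\mathbf{e})=\mathbf{e}A$, such that $A$ and $E^rA^{-1}$ lie in $\Mat_d(\fS)$.
\end{definition}

The $G_\infty$-module $T(M)=(M\otimes_\fS W(C^\flat))^{\varphi=1}$ has a $\Z_p$-basis $\mathbf{e}X$, where
$$
X\in\GL_d(W(F^{\operatorname{sep}})),\qquad X=A\varphi(X),
$$
see \cite{Fon90}. We use the same notation modulo $p$, for any $A\in\Mat_d(k[[u]])$ with $u^hA^{-1}$ integral. In that case we write $T(A)$ for the representation. Put $A^{(i)}=A\varphi(A)\cdots\varphi^{i-1}(A)$.

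The matrix $Z=X^{-1}$ satisfies $\varphi(Z)=ZA$. If $m$ is the least valuation among the first $l$ Teichm\"uller coefficients of its entries, this gives $pm\geq m$. So $Z\in\Mat_d(\Ainf)$. The case $A=E$ provides $\ft\in\Ainf$ with $\varphi(\ft)=E\ft$ and $\val(\ov\ft)=e/(p-1)$. The same argument, with $E^rA^{-1}$ in place of $A$, shows that $\ft^rX\in\Mat_d(\Ainf)$. Since $e/(p-1)<e$, we have $\ft=[\ov\ft](1+y)$ with $\nu(y)>0$. Therefore
\begin{equation}\label{Xbound}
\nu(X^{-1})\geq0,\qquad \nu(X)\geq-\eta .
\end{equation}

\begin{notation}
Define matrices $\Omega_j$ and $\Theta_j$ by
$$
A(ut)A(u)^{-1}=\sum_{j\geq0}\Omega_j(t-1)^j,\qquad \Theta_j=X^{-1}\Omega_jX .
$$
Write $\Omega=\Omega_1=(\partial A)A^{-1}$ and $\Theta=\Theta_1$.
\end{notation}

Differentiating gives
\begin{equation}\label{rec}
(j+1)\Omega_{j+1}=\partial\Omega_j-j\Omega_j+\Omega_j\Omega .
\end{equation}
Extend $\tau$ to Witt vectors, so that $\tau(u)=ut$ with $t=[1+z]$. Then $Y=X^{-1}\tau(X)$ satisfies
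\begin{equation}\label{YB}
Y=B\varphi(Y),\qquad\text{where } B=\sum_{j\geq0}\Theta_j(t-1)^j .
\end{equation}
It is the only solution equal to $1$ at $z=0$, because $\varphi$ contracts $z$-adically.

\subsection{The monodromy condition}

For $s\geq1$ we have
\begin{equation}\label{crude}
\nu_s(A)\geq0,\qquad\nu_s(\partial A)\geq s,\qquad\nu_s(A^{-1})\geq-h .
\end{equation}
Consider the series
\begin{equation}\label{Nseries}
N=-\sum_{i\geq0}p^iA^{(i)}\varphi^i(\Omega)(A^{(i)})^{-1} .
\end{equation}
Its $i$-th term has $\nu_p\geq p^{i+1}-(i+1)h$, which is at least $p$ for $i\geq1$. So $N$ converges on $|u|\leq|\pi|^p$, and $\varphi(N)$ converges on $|u|\leq|\pi|$. Moreover
\begin{equation}\label{N}
N=-\Omega+pA\varphi(N)A^{-1},\qquad \nu_p(N)\geq\min(\nu_p(\Omega),p).
\end{equation}
We say that $M$ satisfies the \emph{monodromy condition} if $EN$ has no pole on $|u|\leq|\pi|$.

\begin{theorem}[Kisin]\label{kisin}
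Every stable lattice in a crystalline representation with weights in $[0,r]$ is, as a $G_\infty$-module, $T(M)$ for some $M$ of height $\leq r$ satisfying the monodromy condition. Conversely, for any such $M$ the action of $G_\infty$ on $T(M)[\frac1p]$ extends to a crystalline action of $G_K$ with weights in $[0,r]$.
\end{theorem}

\begin{proof}
The matrix $N$ describes the unique connection which is compatible with $\varphi$ and regular at $u=0$. By \cite[1.2.15, 1.3.15 and 2.1.5]{Kis}, the modules arising from crystalline representations are those for which $N$ has at most simple poles at the zeros of all the $\varphi^i(E)$. By \eqref{N} it is enough to check this for $i=0$; compare \cite[\S5]{LLLM}.
\end{proof}

Let $\mathfrak{b}=u\fS+\{y\in p\fS[\frac1E]\mid\nu_1(y)\geq e+1\}$. This is an $\fS$-module closed under products and under $\partial$.

\begin{lemma}\label{griffiths}
If $M$ satisfies the monodromy condition, then $\nu_p(\Omega)\geq p-e$ and $E^j\Omega_j\in\Mat_d(\mathfrak{b})$ for all $j\geq1$.
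\end{lemma}

\begin{proof}
Write $u^{-1}E\Omega=P+Q/E^{r-1}$, where $P\in\Mat_d(\fS)$ and $Q\in\Mat_d(W[u])$ has degree $<h-e$. Put $\gamma=\nu_1(Q)-(h-e)$. Since $\nu_p(Q)\geq\nu_1(Q)$, we have
$$
\nu_p(\Omega)\geq p-e+\min(0,\gamma),
$$
and the same bound holds for $\nu_p(N)$.

By \eqref{N} and the monodromy condition, $Q$ is the remainder of $pu^{-1}A\varphi(N)E^rA^{-1}$ on division by $E^{r-1}$ on the disc $|u|\leq|\pi|$. Taking remainders does not decrease $\nu_1$. So $\nu_1(Q)\geq e-1+\nu_p(N)$, and
$$
\gamma\geq(p-1-h)+e+\min(0,\gamma).
$$
This forces $\gamma\geq e+1$. In particular $\nu_1(Q)>\deg Q$, so $p$ divides $Q$.

We have proved the first assertion and the case $j=1$ of the second. The cases $j\leq r$ follow from \eqref{rec}, as $r<p$. For $j\geq r$ we have $E^j\Omega_j\in u\Mat_d(\fS)$.
\end{proof}

\begin{corollary}\label{leading}
Suppose $M$ satisfies the monodromy condition, and let $x$ be an entry of $\Theta_j$ with $j\geq1$. Then in $W_n(C^\flat)$
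$$
\nu\big(x-(u^e/E)^j[\ov x]\big)>\min(\val(\ov x),-(j-1)e).
$$
\end{corollary}

\begin{proof}
By Lemma~\ref{griffiths} and \eqref{Xbound}, we have $E^jx=x_1+x_2$ with $x_1\in u\ft^{-r}\Ainf$, $\ov x_2=0$ and $\nu(x_2)\geq e+1-\eta>e$. Write
$$
x_1=u[\ov\ft]^{-r}(1+y)([a]+pa')
$$
with $\nu(y)>0$, $a\in\mathcal{O}_{C^\flat}$ and $a'\in\Ainf$. Expanding gives $\nu(x_1-[\ov x_1])>\min(\val(\ov x_1),e)$. Now use $\ov x_1=u^{ej}\ov x$ and multiply by $E^{-j}$.
\end{proof}

\subsection{The Galois action}

Let $L=T(M)$ be a crystalline lattice as in Theorem~\ref{kisin}. Then $G_K$ acts on $M\otimes W(C^\flat)=L\otimes W(C^\flat)$. Write $g(\mathbf{e})=\mathbf{e}C_g$. We need the following fact, which comes from \cite{GLS} and is contained in \cite[Theorem 2.1.12]{Bar20}:
\begin{equation}\label{Cg}
C_g\in1+u\Mat_d(\Ainf)\qquad\text{for all }g\in G_K .
\end{equation}
Let $\rho(g)$ be the matrix of $g$ on the basis $\mathbf{e}X$ of $L$, and put $D_g=X^{-1}C_gX$. Then $D_g=1$ for $g\in G_\infty$, and in general
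\begin{equation}\label{rho}
\rho(g)=D_g\,X^{-1}g(X).
\end{equation}

\begin{lemma}\label{Dg}
If $\val(z_g)\geq p^{n-2}e$, then $D_g-1$ is small in $W_n(C^\flat)$. The hypothesis holds for every $g$ if $n=1$, and for $g\in G_K^{(n-1)e}$ if $n\geq2$.
\end{lemma}

\begin{proof}
The last sentence follows from the values of $\val(z_g)$ and Lemma~\ref{disc}(2). Put $t=[1+z_g]$. The $l$-th Teichm\"uller coefficient of $t-1$ has valuation at least $\val(z_g)/p^l$. So $\nu_s(t-1)\geq ne$ for $s\geq p$.

As $g$ commutes with $\varphi$, we have $C_gA(ut)=A\varphi(C_g)$. Hence
$$
C_g^{-1}-1=\big(A(ut)A^{-1}-1\big)+A(ut)\big(\varphi(C_g)^{-1}-1\big)A^{-1}.
$$
For $s\geq p$ the first summand has $\nu_s\geq s-h+ne$. It also differs from $\Omega(t-1)$ by an element of $u^2(t-1)^2\Mat_d(\Ainf)A^{-1}$. By Lemma~\ref{griffiths} it therefore has $\nu_p\geq p+(n-1)e$.

Put $\gamma_s=\nu_s(C_g-1)=\nu_s(C_g^{-1}-1)$. The second summand has $\nu_s\geq\gamma_{ps}-h$, and $\gamma_s\geq s$ by \eqref{Cg}. Apply these estimates for $s=p,p^2,\ldots$ in turn. Since $p^i-ih\geq p$ for $i\geq2$ and $p^i-ih\to\infty$, we obtain $\gamma_p\geq p+(n-1)e$.

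Finally $\varphi(X)=A^{-1}X$ has $\nu\geq-h-\eta$, and $\varphi(X)^{-1}$ is integral. Thus
$$
\nu(\varphi(D_g)-1)\geq\gamma_p-h-\eta>(n-1)e . \qedhere
$$
\end{proof}

\section{Depth modulo $p$}\label{sec4}

In the first two subsections $A\in\Mat_d(k[[u]])$ is any matrix with $u^hA^{-1}$ integral. As $\partial\varphi=0$ in characteristic $p$, we have $\partial X=\Omega X=X\Theta$. Put
$$
\theta(A)=\max(0,-\val(\Theta)).
$$

\subsection{A formula for the depth}

\begin{proposition}\label{formula}
Let $\theta=\theta(A)$.
\begin{enumerate}
\item The $G_F$-module $T(A)$ has depth $\theta$.
\item For $w>\theta$, both $Y-1$ and $B-1$ are small in $R_w$. Hence $\val(\Theta_j)\geq-j\theta$ for all $j$.
\item If $T(A)$ is ramified, then $\val(\Theta)=-\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
A change of basis by $P\in\GL_d(k[[u]])$ multiplies $Y$ on the left by $X^{-1}P\tau(P)^{-1}X$. The coefficients of $z,z^2,\ldots$ in this series have valuation at least $1-\eta>0$. Since $\Theta$ is the coefficient of $z$ in $Y$, and $B=Y\varphi(Y)^{-1}$, none of the statements depends on the basis.

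We may therefore assume that $A$ is a polynomial of degree $\leq h$. Indeed, let $A_0$ be the truncation of $A$ in degree $\leq h$. Then $A_0A^{-1}\equiv1$ modulo $u$. Since $p-h\geq2$, the map $P\mapsto A\varphi(P)A_0^{-1}$ is a contraction of $1+u\Mat_d(k[[u]])$, and its fixed point changes $A$ into $A_0$.

Now $B$ is a polynomial in $z$ of degree $\leq h<p$. By \eqref{YB}, the coefficient of $z^{p^i}$ in $Y$ is therefore $\varphi^i(\Theta)$. Let $b$ be the depth of $T(A)$. For $w>b$, Lemma~\ref{disc}(1) shows that $Y$ has entries in $R_w$. So $\val(\Theta)+w>0$, and thus $\theta\leq b$.

The same lemma gives $\val(\partial x)\geq\val(x)-b$ for $x$ in the splitting field of $T(A)$. Conjugating \eqref{rec} by $X$ gives
$$
(j+1)\Theta_{j+1}=\partial\Theta_j-j\Theta_j+\Theta\Theta_j .
$$
Consequently
\begin{equation}\label{higher}
\val(\Theta_j)\geq\val(\Theta)-(j-1)b\qquad(1\leq j\leq h).
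\end{equation}
So $B-1$ is small in $R_w$ whenever $w\geq b$ and $w>\theta$. For such $w$ the product $Y=B\varphi(B)\varphi^2(B)\cdots$ converges in $R_w$, and $Y-1$ is small.

If $\theta<b$ we could take $w=b$. Lemma~\ref{disc}(2) would then show that $G_F^b$ fixes $X$, which is false because $b$ is a break. This proves (1) and (2).

Suppose $\val(\Theta)>0$. Then $b=0$, and $\val(\Theta_j)>0$ for all $j\geq1$ by \eqref{higher}. Hence the value of $B$ at $z=-1$, namely $X^{-1}A(0)A^{-1}X$, is invertible. So $A\in\GL_d(k[[u]])$ and $T(A)$ is unramified. This proves (3).
\end{proof}

\subsection{The digit condition}

\begin{proposition}\label{cantor}
We have $p^j\theta(A)\in\Z+(-\eta,\eta]$ for every $j\geq0$.
\end{proposition}

\begin{proof}
We may assume that $2\eta<1$ and $\theta(A)>0$.

Decompose the semilinear map $\varphi$ on $M/uM$ into its bijective and nilpotent parts. The bijective part lifts to the $k$-subspace $\bigcap_i\varphi^i(M)$ of $M$. So we can choose the basis so that
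$$
A=\begin{pmatrix}A_1&*\\0&A_2\end{pmatrix},
$$
with $A_1$ invertible over $k[[u]]$ and $A_2^{(i)}\equiv0$ modulo $u$ for large $i$. Let $\mathfrak{P}\subset\Mat_d(k[[u]])$ be the algebra of matrices with this block shape. Put $h_i=(p^i-1)\eta\in\Z$, and define linear endomorphisms of $\mathfrak{P}$ by
$$
\Psi_i(P)=u^{h_i}(A^{(i)})^{-1}PA^{(i)} .
$$
For large $i$, the map $\Psi_i$ is divisible by $u$ both on the submodule given by the upper right block and on the quotient by this submodule. In terms of matrices, $\Psi_{i+i'}=\varphi^i(\Psi_{i'})\Psi_i$. It follows that $\Psi_i$ is divisible by $u^{c_i}$ for integers $c_i\to\infty$.

Let $\fN\subset C^\flat$ be the $k[[u]]$-span of the entries of the matrices $X^{-1}PX$ with $P\in\mathfrak{P}$. By \eqref{Xbound}, $\val\geq-\eta$ on $\fN$. The $F$-vector space $V=\fN[\frac1u]$ has finite dimension and is stable under $\varphi$. Let $\fN_i\subset V$ be the $k[[u]]$-span of $\varphi^i(\fN)$. The identity
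$$
u^{h_i}X^{-1}PX=\varphi^i(X)^{-1}\Psi_i(P)\varphi^i(X)
$$
shows that $u^{h_i}\fN\subset u^{c_i}\fN_i$. In particular $\varphi^i$ takes a basis of $\fN$ to a basis of $\fN_i$.

Suppose $y\in V$ has $\val(y)\geq\eta$. Each $u^{-h_i}y^{p^i}$ also has valuation at least $\eta$. All norms on $V$ are equivalent, so these elements lie in $u^{-a}\fN$ for some $a$ independent of $i$. Hence $y^{p^i}\in u\fN_i$ for large $i$. Expanding $y$ in a basis of $\fN$, we deduce that $y\in u\fN$. Thus $\val(y)\geq1-\eta$.

So the valuations of non-zero elements of $V$ avoid $[\eta,1-\eta)$. As $V$ is an $F$-vector space, they lie in $\Z+[-\eta,\eta)$. Finally $\Omega\in\mathfrak{P}[\frac1u]$, so the $p^j$-th powers of the entries of $\Theta$ belong to $V$.
\end{proof}

\subsection{Crystalline representations}

\begin{notation}\label{adapted}
Let $L=T(M)$ be a crystalline lattice and $\ov T$ a quotient of $L/p$. By the equivalence of \cite{Fon90}, the kernel corresponds to a saturated $\varphi$-stable submodule of $M/p$. We can therefore choose bases of $M$ and $L$ so that $\ov A$, $\ov X$ and $\ov\rho$ are block upper triangular, with lower right blocks belonging to $\ov T$. We call such bases \emph{adapted}, and mark lower right blocks by a subscript $T$. Thus $\ov T=T(A_T)$ as $G_\infty$-modules.
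\end{notation}

\begin{corollary}\label{modp}
In this situation $\dep(\ov T)=\theta(A_T)$, and this number lies in $\cD$. If $\ov T$ is ramified, then $\val(\Theta_T)=-\dep(\ov T)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{griffiths}, $u^{e-1}\Omega_T$ is integral. So $\theta=\theta(A_T)$ is at most $e-1+\eta$. It is rational, and lies in $\cD$ by Proposition~\ref{cantor}.

By \eqref{tower} and Proposition~\ref{formula}(1) we have $\dep(\ov T)\geq\theta$. Take a rational $v$ with $\theta<v<e$, and let $g\in G_K^v$. By \eqref{rho} and Lemma~\ref{disc}(2),
$$
\rho(g)_T=(D_g)_T\,Y_T(z_g).
$$
By Lemma~\ref{Dg} and Proposition~\ref{formula}(2), $\rho(g)_T-1$ is small, hence zero. So $\dep(\ov T)=\theta$.

If $\theta=0$, then $\ov T$ is tame. As $K_\infty/K$ is totally wildly ramified, $\ov T$ is then ramified over $K$ if and only if it is ramified over $F$. The last assertion follows from Proposition~\ref{formula}(3).
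\end{proof}

\begin{corollary}\label{stable}
Every $G_\infty$-stable lattice $L$ in a crystalline representation with weights in $[0,r]$ is $G_K$-stable.
\end{corollary}

\begin{proof}
Choose a $G_K$-stable lattice $L_0\supset L$ and put $L_i=L+p^iL_0$. Suppose $L_i$ is $G_K$-stable. By Corollary~\ref{modp}, $G_K^{v_1}$ acts trivially on $L_i/p$. Since $G_K=G_K^{v_1}G_\infty$ and $pL_i\subset L_{i+1}\subset L_i$, the lattice $L_{i+1}$ is $G_K$-stable. For large $i$ we have $L_i=L$.
\end{proof}

\section{Depth modulo $p^n$}\label{sec5}

In this section $n\geq2$, and $T=L/L'$ is torsion crystalline and killed by $p^n$.

\subsection{Lowering the exponent}

\begin{lemma}\label{lower}
If $p^{n-1}T$ is unramified, then some torsion crystalline representation killed by $p^{n-1}$ has the same depth as $T$.
\end{lemma}

\begin{proof}
Let $I\subset G_K$ be the inertia group, and write $L'=T(M)$. We claim that $(L')^I\rightarrow(L'/p)^I$ is surjective.

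An element of the target is $\mathbf{e}\ov x$ with $\ov x\in\ov k((u))^d$ and $\ov x=\ov A\varphi(\ov x)$. As $\val(\ov x)\geq-\eta>-1$, we have $\ov x\in\ov k[[u]]^d$. The map $1-\ov A\varphi$ is bijective on $u\ov k[[u]]^d$ and surjective on $\ov k^d$. So $\ov x$ lifts to some $x\in W(\ov k)[[u]]^d$ with $x=A\varphi(x)$. For $g\in I$, the element $(g-1)(\mathbf{e}x)$ is fixed by $\varphi$, and lies in $M\otimes u\Ainf$ by \eqref{Cg}. It is therefore divisible by every power of $u$, so it is zero. This proves the claim.

Write the Pontryagin dual of $T$ as $\Lambda/\Lambda'$, where $\Lambda$ is the lattice dual to $L'$. Put $\Lambda^0=\sum_{g\in I}(g-1)\Lambda$. The claim says that $\Lambda/\Lambda^0$ is torsion-free, and the hypothesis says that $p^{n-1}\Lambda^0\subset\Lambda'$. So the lattice
$$
\Lambda''=(\Lambda'\cap\Lambda^0)+p^{n-1}\Lambda
$$
satisfies $\Lambda''\cap\Lambda^0=\Lambda'\cap\Lambda^0$. An element of $I$ therefore acts trivially on $\Lambda/\Lambda''$ if and only if it acts trivially on $\Lambda/\Lambda'$. The dual of $\Lambda/\Lambda''$ is the required representation.
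\end{proof}

\subsection{Multiplication by $p$}

\begin{proposition}\label{shift}
If $\ov T=p^{n-1}T$ is ramified, then
$$
\dep(T)=(n-1)e+\dep(\ov T).
$$
\end{proposition}

We first fix notation for the proof. Multiplication by $p^{n-1}$ makes $\ov T$ a quotient of $L/p$. Write $L=T(M)$, choose adapted bases, and work modulo $p^n$. For a matrix $Q$, let $qQ$ denote the rows of $Q$ belonging to $\ov T$.

Put $\theta=\dep(\ov T)$ and $\theta_0=\dep(L/p)$. Both are less than $e$. Fix a rational $\lambda\in[\theta,e)$, and set
$$
v=(n-1)e+\lambda,\qquad w=\psi(v)/p^{n-1} .
$$
The formula for $\psi$ gives $\lambda=\min(w,pw-e)$.

Write $z=\zeta^{p^{n-1}}$, and let $R$ be the ring $R_w$ in the variable $\zeta$. A series in $z$ lies in $R_{\psi(v)}$ if and only if it lies in $R$. In $W_n(R)$ we have $t=(1+[\zeta])^{p^{n-1}}$. Extend $\nu$ to convergent series over $W_n(C^\flat)$ by
$$
\nu\Big(\sum x_j[\zeta]^j\Big)=\min_j\,(\nu(x_j)+jw).
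$$
Call an element of $W_n(R)$ small if all its components are small. A convergent sum of terms $p^l[a\zeta^j]$ with $\val(a)+jw>0$ is small. For a series $\beta$ over $C^\flat$ we abbreviate $p^{n-1}[\beta]$ to $p^{n-1}\beta$. This is additive in $\beta$.

\begin{lemma}\label{split}
We can write $B=B_0+p^{n-1}\beta$, where $B_0-1$ is small, $\beta\in\Mat_d(\zeta R)$, and
$$
q\beta-q\ov\Theta\cdot(\zeta-\ov cu^{-e}\zeta^p)
$$
has Gauss valuation greater than $\lambda-\theta$.
\end{lemma}

\begin{proof}
The term $\binom{p^{n-1}}{j}[\zeta]^j$ of $t-1$ has $\nu=(n-1)e+jw-v_p(j)e$. Since $pw\geq e$ and $p\geq3$, the minimum of these numbers is $v$, and it can be attained only at $j=1$ or $j=p$. Also
$$
\binom{p^{n-1}}{p}\equiv p^{n-2}\bmod p^{n-1},\qquad \frac{u^e}{E}=\sum_l(-pcu^{-e})^l .
$$
Hence, up to an error with $\nu>v$,
\begin{equation}\label{main}
\frac{u^e}{E}(t-1)=p^{n-2}[\zeta]^p+p^{n-1}(\zeta-\ov cu^{-e}\zeta^p).
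\end{equation}

Proposition~\ref{formula}(2) and Corollary~\ref{modp} give $\val(\ov\Theta_j)\geq-j\theta_0$ and $\val(q\ov\Theta_j)\geq-j\theta$. Corollary~\ref{leading} then gives
\begin{align*}
\nu(\Theta_j)&\geq-\theta_0-(j-1)e&&(j\geq1),\\
\nu(q\Theta_j)&>-\theta-(j-1)e&&(j\geq2),\\
\nu\big(q\Theta-(u^e/E)[q\ov\Theta]\big)&>-\theta .
\end{align*}
We have $\nu(t-1)=v\geq e$. So the first line yields $\nu(B-1)\geq v-\theta_0>(n-2)e$. The other two lines show that $q(B-1)$ is $[q\ov\Theta]$ times the right side of \eqref{main}, up to an error with $\nu>v-\theta$.

In the Teichm\"uller expansion of a series with $\nu>(n-2)e$, the terms $p^l[a\zeta^j]$ with $l\leq n-2$ are small. The remaining terms sum to $p^{n-1}$ times an element of $R$ of Gauss valuation at least $\nu-(n-1)e$. Split the last error, and the rows of $B-1$ outside $q$, in this way. The term $p^{n-2}[q\ov\Theta][\zeta]^p$ is small because $pw\geq e>\theta$, and we put it into $B_0$.
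\end{proof}

\begin{proof}[Proof of Proposition~\ref{shift}]
The product $Y_0=B_0\varphi(B_0)\varphi^2(B_0)\cdots$ converges over $W_n(R)$. Moreover $Y_0-1$ is small, and $\ov Y_0=\ov Y$ is block upper triangular. Put $\beta'=\ov Y^{-1}\beta\varphi(\ov Y)$. Lemma~\ref{split} gives
\begin{equation}\label{beta}
q\beta'=q\ov\Theta\cdot(\zeta-\ov cu^{-e}\zeta^p)+(\text{Gauss valuation}>\lambda-\theta).
\end{equation}
By Corollary~\ref{modp}, the first term has Gauss valuation exactly $\lambda-\theta$. Let $y\in\Mat_d(\zeta C^\flat[[\zeta]])$ be the solution of $y-\varphi(y)=\beta'$. Uniqueness in \eqref{YB} gives $Y=Y_0(1+p^{n-1}y)$. Therefore
\begin{equation}\label{tauX}
\tau(X)\equiv XY_0\bmod p^{n-1},\qquad q\tau(X)=qXY_0+p^{n-1}X_TY_T\,qy .
\end{equation}

Let $g\in G_K^v$ and put $\zeta_g=z_g^{1/p^{n-1}}$. Apply Lemma~\ref{disc}(2) to the components of $X$ modulo $p^{n-1}$. With \eqref{rho} this gives $\rho(g)\equiv D_gY_0(\zeta_g)$ modulo $p^{n-1}$. By Lemma~\ref{Dg}, the matrix $D_gY_0(\zeta_g)-1$ is small modulo $p^n$. Hence
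$$
\rho(g)=1+p^{n-1}\delta(g)\qquad\text{with }\delta(g)\in\Mat_d(\Fp),
$$
and $g$ acts trivially on $T$ if and only if $q\delta(g)=0$.

Suppose for the moment that $qy$ has entries in $R$. By \eqref{tauX}, Lemma~\ref{disc}(2) then also applies to $qX$ modulo $p^n$. We obtain
$$
\rho(g)=D_gY_0(\zeta_g)(1+p^{n-1}y_g)
$$
for a matrix $y_g$ over $C^\flat$ with $qy_g=(qy)(\zeta_g)$. So $y_g-\delta(g)$ has positive valuation, and in particular
\begin{equation}\label{delta}
\val\big(q\delta(g)-(qy)(\zeta_g)\big)>0 .
\end{equation}

If $\lambda>\theta$, then $q\beta'$ is small by \eqref{beta}. So $qy=\sum_i\varphi^i(q\beta')$ has entries in $R$ and is small, and \eqref{delta} shows that $G_K^v$ acts trivially on $T$. This proves $\dep(T)\leq(n-1)e+\theta$.

Now take $\lambda=\theta$, and assume for a contradiction that $G_K^v$ acts trivially on $T$. Then $G_F^{\psi(v)}$ fixes $qX$. By Lemma~\ref{disc}(1) and \eqref{tauX}, the entries of $qy$ lie in $R$. They have Gauss valuation $\geq0$, because those of $q\beta'$ do.

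The ring of elements of $R$ with Gauss valuation $\geq0$, modulo small elements, is $\ov k[\xi]$, where $\xi$ is the image of $u^{-w}\zeta$. Choose an entry of $q\ov\Theta$ of valuation $-\theta$, and let $\widetilde y\in\xi\ov k[\xi]$ be the image of the corresponding entry of $qy$. By \eqref{beta},
$$
\widetilde y-\widetilde y^{\,p}=\alpha\xi+\alpha'\xi^p .
$$
Here $\alpha\neq0$ exactly when $w=\theta$, and $\alpha'\neq0$ exactly when $pw-e=\theta$. At least one of these holds. The equation then forces $\widetilde y=\alpha\xi$ and $\alpha\alpha'\neq0$.

Thus $w=\theta=e/(p-1)$ and $v=v_{n-1}$. By \eqref{tower}, some $g\in G_K^v$ fixes $\pi_{n-2}$ but not $\pi_{n-1}$. For this $g$ we have $\val(\zeta_g)=w$, so the chosen entry of $(qy)(\zeta_g)$ is a unit. By \eqref{delta}, $q\delta(g)\neq0$. This is the required contradiction.
\end{proof}

\section{Representations with prescribed depth}\label{sec6}

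\subsection{Crystalline lifts}

\begin{proposition}\label{lift}
Let $A_0\in\Mat_d(\fS)$, and suppose that $E^rA_0^{-1}$ and $E(\partial A_0)A_0^{-1}$ lie in $\Mat_d(\fS)$. Then there is a crystalline lattice $L$ with weights in $[0,r]$ such that $L/p\cong T(\ov A_0)$ as $G_\infty$-modules.
\end{proposition}

\begin{proof}
Let $\mathcal{P}$ be the set of $P\in\Mat_d(W[u])$ of degree $\leq h-e$ with $P(0)=1$ and $\nu_1(P-1)\geq p$. It is complete for $\nu_1$. Since $h-e<p$, each $P\in\mathcal{P}$ is congruent to $1$ modulo $p$. By Theorem~\ref{kisin} and Corollary~\ref{stable}, it suffices to find $P\in\mathcal{P}$ such that $A=A_0P$ satisfies the monodromy condition.

Let $N_P$ be the series \eqref{Nseries} for this $A$. We have
\begin{equation}\label{OmegaP}
\Omega=(\partial A_0)A_0^{-1}+AP^{-1}(\partial P)A^{-1} .
\end{equation}
The first term has $\nu_p\geq p-e$, and the second has $\nu_p\geq2p-1-h$. So $\nu_p(N_P)\geq p-e$ by \eqref{N}, and
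$$
\nu_1(pP\varphi(N_P))\geq p .
$$
Let $\mathcal{F}(P)$ be the polynomial matrix with constant term $1$ whose derivative is the remainder of $pu^{-1}P\varphi(N_P)$ on division by $E^{r-1}$. This remainder has degree less than $h-e$, so integrating it divides only by units. Thus $\mathcal{F}(P)\in\mathcal{P}$.

We check that $\mathcal{F}$ is a contraction. Suppose $\nu_1(P-P')=a$. As $P-P'$ has no constant term, $\nu_s(P-P')\geq a-1+s$. When $P$ is replaced by $P'$, the changes in $A$, $\partial A$ and $A^{-1}$ therefore satisfy the bounds \eqref{crude} increased by $a-1$. From \eqref{Nseries} we get
$$
\nu_p(N_P-N_{P'})\geq a-1+p-h\geq a+1 .
$$
Hence $\nu_1(\mathcal{F}(P)-\mathcal{F}(P'))\geq a+1$.

The fixed point of $\mathcal{F}$ satisfies $P^{-1}\partial P\equiv p\varphi(N_P)$ modulo $E^{r-1}$. By \eqref{N} and \eqref{OmegaP},
$$
EN_P=-E(\partial A_0)A_0^{-1}+EA\big(p\varphi(N_P)-P^{-1}\partial P\big)A^{-1} ,
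$$
and this has no pole on $|u|\leq|\pi|$.
\end{proof}

\subsection{Periods with prescribed digits}

Call a matrix \emph{elementary} if it has the form $\diag(u^{c_i})\,C$, with $0\leq c_i\leq h$ and $C\in\GL_d(\Fp)$. We call $c_i$ the weight of the index $i$. For such a matrix $\Omega=\diag(c_i)$. So $\partial$ multiplies the $i$-th row of $X$ by $c_i$, and the $i$-th column of $X^{-1}$ by $-c_i$.

\begin{lemma}\label{periods}
Let $(d_j)_{j\geq1}$ be an eventually periodic sequence of integers in $[0,h]$, with $d_j<h$ infinitely often. Let $c_0\in[0,h]$ be an integer and let $\epsilon>0$. Then there are an elementary matrix $A$ with $\theta(A)<\epsilon$ and an index of weight $c_0$, such that the corresponding column of $X^{-1}$ has valuation $\sum_{j\geq1}d_jp^{-j}$.
\end{lemma}

\begin{proof}
Choose $m\geq0$ and $f\geq1$ with $d_{j+f}=d_j$ for $j>m$. Choose a large $\ell\geq m+3$ with $d_{\ell-1}<h$. Extend $c_0$ to a sequence of period $\ell$ by putting $c_j=d_j$ for $1\leq j\leq\ell-2$, and $c_{\ell-1}=h$.

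Take unknowns $x_j$ for $j\in\Z/\ell$, and $y_j=y_{j+f}$ for $j\geq m$. Consider the system
\begin{align*}
y_j^p&=u^{d_{j+1}}y_{j+1},\\
x_j^p&=u^{c_{j+1}}x_{j+1}\qquad(j\neq m),\\
x_m^p&=u^{c_{m+1}}x_{m+1}+u^{d_{m+1}}y_{m+1} .
\end{align*}
This is the equation $\varphi(x,y)=(x,y)A$ for an elementary matrix $A$; the constant factor is block triangular with permutation matrices on the diagonal. The rows of $X^{-1}$ form an $\Fp$-basis of the solutions. So we must find the least value of $\val(x_0)$ among the solutions.

Put $\sigma_j=\sum_{i\geq1}c_{j+i}p^{-i}$ and $s_j=\sum_{i\geq1}d_{j+i}p^{-i}$. The two sequences of digits first differ in position $\ell-1$, where $c_{\ell-1}>d_{\ell-1}$. Since $\eta<1$, the number $a=\sigma_m-s_m$ is positive. It tends to $0$ as $\ell\to\infty$, and $\sigma_0-s_0=a/p^m$.

Let $(\xi_j)$ be a non-zero solution with $y=0$. Then $\val(\xi_j)=\sigma_j$, and in particular $\val(\xi_0)>s_0$. For a solution with $y\neq0$, the element $\kappa=y_m/\xi_m$ has valuation $-a$. The ratios $b_j=x_j/\xi_j$ satisfy $b_j^p=b_{j+1}$ for $j\neq m$, and $b_m^p=b_{m+1}+\kappa^p$. Hence
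$$
b_{m+1}^{p^\ell}-b_{m+1}=\kappa^p .
$$
It follows that $\val(b_m)=-a$ and $\val(b_0)=-a/p^m$. So $\val(x_0)=s_0$, as required.

The $\xi_j$ and $y_j$ lie in a tame extension of $F$. Over that extension the splitting field is given by Artin--Schreier equations as above, whose right sides have valuation $-pa$. So $T(A)$ has depth at most $pa$. By Proposition~\ref{formula}, $\theta(A)\leq pa<\epsilon$ for large $\ell$.
\end{proof}

\subsection{Extensions}

\begin{lemma}\label{digits}
A non-negative rational number $v$ lies in $\cD$ if and only if $v=a_0+\sum_{i\geq1}a_ip^{-i}$ with integers $0\leq a_0<e$ and $|a_i|\leq h$, where $a_i\neq-h$ infinitely often. The sequence $(a_i)$ can be taken eventually periodic.
\end{lemma}

\begin{proof}
The tails of such an expansion lie in $J=(-\eta,\eta]$, which gives one direction. Conversely, let $v\in\cD$. We look for integers $a_i$ such that $x_0=v-a_0$ and $x_i=px_{i-1}-a_i$ all lie in $J$.

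If $2\eta\leq1$, the definition of $\cD$ supplies unique such integers. They satisfy $-1<a_0<e$, and $|a_i|<h+2\eta\leq h+1$ for $i\geq1$. If $2\eta>1$, we use instead that the sets $a+J$ cover $[0,e-1+\eta]$ for $0\leq a<e$, and cover $pJ$ for $|a|\leq h$.

The $x_i$ have bounded denominators. So $(a_i)$ is eventually periodic if we let $a_i$ depend only on $x_{i-1}$. It is not eventually $-h$, because no $x_i$ equals $-\eta$.
\end{proof}

\begin{proposition}\label{exist}
Every $v\in\cD$ is the depth of a ramified torsion crystalline representation killed by $p$.
\end{proposition}

\begin{proof}
For $v=0$ take $\Fp(-1)$, which is ramified because $e<p-1$. Suppose $v>0$, and expand it as in Lemma~\ref{digits}. For $i\geq1$ write
$$
h-a_i=d_i+d_i^*\qquad\text{with }d_i,d_i^*\in[0,h].
$$
Since $h-a_i<2h$ infinitely often, we can arrange that both sequences satisfy the hypothesis of Lemma~\ref{periods}. Let $s=\sum d_ip^{-i}$ and $s^*=\sum d_i^*p^{-i}$. Then $v=a_0+\eta-s-s^*$.

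Apply Lemma~\ref{periods} twice, with $\epsilon=v(1-1/p)$. For $(d_i)$ we obtain a matrix $A_1$ and an index $i$ of weight $0$. For $(d_i^*)$ we obtain a matrix $A_*$ and an index $j$ of weight $h-a_0-1$. Let $X_1$ and $X_*$ be their period matrices, and put
$$
A_2=u^h\,({}^tA_*)^{-1},\qquad X_2=u^{-\eta}\,({}^tX_*)^{-1} ,
$$
where $u^\eta$ is a $(p-1)$-th root of $u^h$. Then $A_2$ is elementary with period matrix $X_2$, and $\theta(A_2)=\theta(A_*)<\epsilon$. The index $j$ has weight $a_0+1$ for $A_2$, and the $j$-th row of $X_2$ has valuation $s^*-\eta$.

Let $e_{ij}$ be the matrix unit, and define
$$
A=\begin{pmatrix}A_1&u^{-a_0}e_{ij}A_2\\0&A_2\end{pmatrix} .
$$
Write $\diag(A_1,A_2)=\diag(u^{c_l})\,C$, and regard $e_{ij}$ as lying in the upper right block. Then $A=\diag(u^{c_l})(1+ue_{ij})C$. In particular $A$ and $u^hA^{-1}$ are integral.

We compute $\theta(A)$. A period matrix for $A$ is
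$$
\begin{pmatrix}X_1&X_1y\\0&X_2\end{pmatrix},\qquad\text{where}\quad y-\varphi(y)=\beta:=u^{-a_0}X_1^{-1}e_{ij}X_2 .
$$
The matrix $\beta$ is $u^{-a_0}$ times the product of the $i$-th column of $X_1^{-1}$ and the $j$-th row of $X_2$. So $\val(\beta)=-v$ and $\val(y)=-v/p$. Our choice of weights gives $\partial y=\partial\beta=\beta$.

Let $\Theta'$ and $\Theta''$ be the matrices $\Theta$ for $A_1$ and $A_2$. The matrix $\Theta$ for $A$ is
$$
\begin{pmatrix}\Theta'&\beta+\Theta'y-y\Theta''\\0&\Theta''\end{pmatrix} .
$$
Every term other than $\beta$ has valuation greater than $-\epsilon-v/p=-v$. Therefore $\theta(A)=v$.

It remains to lift $A$. Let $\mathcal{O}$ be the ring of integers in a splitting field of $E$. For each $l$ choose a monic divisor $E_l\in\mathcal{O}[u]$ of $E^r$ of degree $c_l$, with $E_j$ dividing $E$. This is possible because $c_j=a_0+1\leq e$. Note that $E_i=1$. Lift $C$ to $\widetilde C$ over $\Z_p$, and put
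$$
A_0=\diag(E_l)(1+ue_{ij})\widetilde C .
$$
Then
$$
(\partial A_0)A_0^{-1}=\diag(\partial E_l/E_l)+uE_j^{-1}e_{ij} .
$$
So $E^rA_0^{-1}$ and $E(\partial A_0)A_0^{-1}$ have entries in $\mathcal{O}[u]$.

Choose a $W$-basis of $\mathcal{O}$ on which the maximal ideal acts, modulo $p$, by strictly upper triangular matrices. This turns $A_0$ into a larger matrix over $W[u]$ which satisfies the hypotheses of Proposition~\ref{lift}. After reordering the basis, its reduction modulo $p$ is block upper triangular with every diagonal block equal to $A$.

Hence $T(A)$ is a $G_\infty$-quotient of $L/p$ for some crystalline lattice $L$ with weights in $[0,r]$. By Corollary~\ref{stable} it is a $G_K$-quotient, and by Corollary~\ref{modp} its depth is $\theta(A)=v$.
\end{proof}

\section{The set of depths}\label{sec7}

\subsection{Proving the theorems}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $T$ be torsion crystalline and killed by $p^n$. We show by induction on $n$ that $\dep(T)$ has the stated form. The case $n=1$ is Corollary~\ref{modp}. Suppose $n\geq2$. If $p^{n-1}T$ is unramified, Lemma~\ref{lower} reduces us to $n-1$. Otherwise $\dep(T)\in(n-1)e+\cD$ by Proposition~\ref{shift} and Corollary~\ref{modp}.

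Conversely, let $v_0\in\cD$ and $0\leq m<n$. Proposition~\ref{exist} gives crystalline lattices $pL\subset L'\subset L$ such that $L/L'$ is ramified of depth $v_0$. The module $T=L/p^mL'$ is killed by $p^{m+1}$, and $p^mT\cong L/L'$. So $\dep(T)=me+v_0$, by Proposition~\ref{shift} if $m\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Every finite flat commutative group scheme of $p$-power order over $\mathcal{O}_K$ is the kernel of an isogeny of $p$-divisible groups \cite[Th\'eor\`eme 3.1.1]{BBM}. The Tate modules of $p$-divisible groups are exactly the duals of the stable lattices in crystalline representations with weights in $[0,1]$; this follows from \cite[Corollary 2.2.6]{Kis} by taking schematic closures. So the generic fibres of these group schemes are exactly the duals of the torsion crystalline representations for $r=1$.

Depth is unchanged by duality. The result is therefore the case $e=r=1$ of Theorem~\ref{thmA}, combined with Lemma~\ref{digits}.
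\end{proof}

\end{document}
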